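# Minimax rates and efficient inference for local dependence random graph models with unobserved blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing rates of convergence and normal approximations for local dependence random graph models take the block memberships as given. We determine what can be learned from one network on $N$ nodes when the memberships are unobserved, the blocks have bounded size, and between-block edges have an unknown probability $\rho$ with $1/N\lesssim\rho\to0$. The blocks cannot then be recovered consistently. We obtain matching upper and lower bounds on the estimation error for arbitrary within-block models. The rates are governed by the $N$-state Potts partition functions of finitely many small graphs and are attained by signed subgraph counts. We also construct an asymptotically normal estimator and show that, outside finitely many critical scalings of $\rho$, the model is locally asymptotically normal and the estimator is efficient. For the edge and transitive-edge model with blocks of size $A\ge5$, consistent estimation is possible if and only if $N^2\rho^{A+1}\to0$. This includes densities at which even partial recovery of the blocks is impossible.

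## 1. Introduction

In the local dependence models of Schweinberger and Handcock (2015), the nodes of a network are divided into blocks, and edges in the same block may be dependent. These models can express transitivity while still supporting inference from a single network. For observed blocks, Schweinberger and Stewart (2020) proved consistency, Stewart (2024) obtained minimax rates and normal approximations, and Fischer, Reinert and Xu (2025) analyzed Stein estimators.

Stewart (2024) leaves open how these guarantees change when the memberships are not known. The usual strategy is to estimate the blocks and then fit the model (Schweinberger, 2020; Babkin et al., 2020). Its justification rests on consistent recovery of the blocks. For blocks of bounded size such recovery is impossible, because a positive fraction of the blocks contain no edges and their nodes are indistinguishable.

We answer the question for blocks of bounded size. Our contributions are:

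1. An estimator that uses no block memberships and attains the minimax rate, which we compute explicitly.
2. A matching lower bound for all estimators, including those that first estimate the blocks.
3. A normal approximation at all densities, together with local asymptotic normality and efficiency at all noncritical densities.

The closest results concern testing for a planted subgraph against an Erdős–Rényi null (e.g., Elimelech and Huleihel, 2025). For planted matchings, Wee and Mao (2025) and Addario-Berry et al. (2026) locate the threshold at $\rho\asymp N^{-1/2}$, and the former prove asymptotic normality of the log-likelihood ratio by cluster expansion. Matchings correspond to blocks of size two.

Estimation requires comparing two planted distributions, neither of which has independent edges. Rush et al. (2022) and Skeja et al. (2026) make such comparisons for low-degree tests. We instead bound the Fisher information of the planted distribution itself, so our lower bounds hold for every procedure.

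The statistics we use are known. Signed subgraph counts appear in Janson (1994) and Bubeck et al. (2016), and Chang, Kolaczyk and Yao (2022) use them to correct for edge noise. Fitting network models by subgraph counts was studied by Bickel, Chen and Levina (2011).

### 1.1. Local dependence random graph models with unobserved blocks

In the basic case, the nodes are partitioned into blocks of size $A$. The within-block subgraphs are independent with a common law, and every other pair is an edge independently with probability $\rho$.

To allow unequal block sizes, we group blocks into *cells* of a fixed size $D$. Fix a family $\mathcal T$ of graphs on $[D]=\{1,\dots,D\}$, each a disjoint union of cliques. The cliques are the blocks, and $A\ge2$ is the largest clique size. A *cell law* $P$ is a probability mass function on pairs $(\Gamma,x)$ with $\Gamma\in\mathcal T$ and $x\subseteq\Gamma$.

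Let $N=KD$, and let a bijection $z:[N]\to[K]\times[D]$ assign nodes to $K$ cells. The random graph $X$ is generated as follows:

- Each cell independently draws $(\Gamma,x)$ from $P$ and receives the within-block edges $x$.
- Each pair of nodes in different blocks is joined independently with probability $\rho$.

Only $X$ is observed. The basic case is $\mathcal T=\{K_A\}$, where $K_A$ is the complete graph. Other choices give unequal block sizes, with known or unknown frequencies.

We write $\mathbb P_{P,\rho}$ for the law of $X$ when $z$ is uniformly random. Our estimators are invariant under relabelling, so their distributions do not depend on $z$. Our lower bounds hold for uniform $z$, and hence for worst-case $z$.

### 1.2. Examples

All three examples have $\mathcal T=\{K_A\}$.

**Example 1: The stochastic block model.** Within-block edges are independent with probability $\pi$.

**Example 2: Transitivity.** Let $P_\theta(x)=\exp\{\theta_1s_1(x)+\theta_2s_2(x)-\psi(\theta)\}$, where $s_1$ counts edges and $s_2$ counts edges that lie in a triangle. This is Example 2 of Stewart (2024).

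**Example 3: Unrestricted dependence.** The model contains all cell laws whose masses exceed a small constant.

## 2. Theoretical guarantees

Section 2.1 introduces the quantities that determine the rates. Section 2.2 gives the minimax theory, and Section 2.3 treats inference. Proofs are in the supplement.

### 2.1. Preliminaries for motifs

**Assumption 1.** The model is $\{P_\theta:\theta\in\Theta\}$, where $\Theta\subset\mathbb R^p$ is compact and every $P_\theta(\Gamma,x)$ is positive and continuous in $\theta$.

**Assumption 2.** The probability $\rho$ lies in $[\rho_N/L,L\rho_N]$, where $L>1$ is fixed, $N\rho_N\ge1$ and $\rho_N\to0$.

*Remark 1 (Discussion of the assumptions).* Assumption 1 covers canonical and curved exponential families and imposes no weak dependence condition within blocks. Under Assumption 2, the mean between-block degree may be bounded or may grow at any rate $o(N)$.

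A *motif* is a connected graph with at least one edge, considered up to isomorphism. For a graph $G$, let $v(G)$, $e(G)$ and $c(G)$ be its numbers of vertices, edges and components. The graph $G-S$ is obtained by deleting the edges in $S$ and keeping all vertices.

Let $\mathrm{br}(F)$ be the set of bridges of a motif $F$. A *piece* of $F$ is a component of $F-B$ for some $B\subseteq\mathrm{br}(F)$. Let $\mathcal F$ be the finite set of motifs with $3\le v(F)\le2A$ whose bridgeless pieces have at most $A$ vertices.

Let $\mathrm{inj}(F,x)$ count injective vertex maps that send the edges of $F$ to edges of $x$, and put
$$m_F(P)=D^{-1}\,\mathbb E_P\,\mathrm{inj}(F,x).$$
Then $m_{K_1}=1$, and $m=m_{K_2}$ is the mean within-block degree. Define
$$\kappa_F(P)=\sum_{B\subseteq\mathrm{br}(F)}(-m(P))^{|B|}\prod_{H\text{ component of }F-B}m_H(P).$$
If $F$ has no bridge, then $\kappa_F=m_F$. The correction for bridges accounts for $\rho$ being unknown.

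The accuracy with which $\kappa_F$ can be estimated is described by
$$w_F(S)=N^{c(F-S)}\rho_N^{|S|},\qquad V_F=\max_{S\subseteq E(F)}w_F(S),\qquad r_F=\frac{\sqrt{V_F}}{N}.$$
The sum $\sum_Sw_F(S)$ is a partition function of the $N$-state Potts model on $F$, and $V_F$ is its largest term. Finding that term is the optimal attack problem of Cunningham (1985).

Finally, define a distance between cell laws by
$$d_N(P,P')=\|P-P'\|_1+\max_{F\in\mathcal F}\frac{|\kappa_F(P)-\kappa_F(P')|}{r_F}.$$

### 2.2. Convergence rates

#### 2.2.1. Upper bounds

For a graph $G$ and $u\in[0,1)$, the signed count of $G$ is
$$T_G(u)=\sum_{\phi:V(G)\hookrightarrow[N]}\ \prod_{e\in E(G)}\frac{X_{\phi(e)}-u}{1-u}.$$
Let $\hat\rho$ be the edge density of $X$, truncated at $1/2$. Let $\mathcal B_F$ consist of $\emptyset$ and the sets $B$ for which $F-B$ is connected and bridgeless. Define
$$\hat\kappa_F=\frac1N\sum_{B\in\mathcal B_F}\hat\rho^{|B|}(1-\hat\rho)^{e(F)-|B|}\,T_{F-B}(\hat\rho),\qquad 
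\hat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta}\max_{F\in\mathcal F}\frac{|\hat\kappa_F-\kappa_F(P_\theta)|}{\hat r_F},$$
where $\hat r_F$ is $r_F$ with $\rho_N$ replaced by $\max\{\hat\rho,1/N\}$. The data enter only through finitely many counts, each computable in polynomial time.

**Theorem 2.1.** *Under Assumptions 1 and 2, there is a constant $C$ such that, for all large $N$,*
$$\sup_{\theta,\rho,z}\ \mathbb E\,d_N(P_{\hat\theta},P_\theta)^2\le C.$$

#### 2.2.2. Minimax risk and optimal rates of convergence

Theorem 2.1 shows that cell laws far apart in $d_N$ can be distinguished. The next theorem shows that nearby ones cannot.

**Theorem 2.2.** *For every $\epsilon>0$ there are constants $c,C>0$ such that the following holds for all large $N$. Let $\rho$ satisfy Assumption 2, and let $P,P'$ be cell laws with all masses at least $\epsilon$ and $d_N(P,P')\le c$. Then, with $\rho'=\rho-\{m(P')-m(P)\}/N$,*
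$$\|\mathbb P_{P,\rho}-\mathbb P_{P',\rho'}\|_{\mathrm{TV}}\le C\,d_N(P,P').$$

Together, the two theorems reduce minimax estimation to a modulus of continuity, in the sense of Donoho and Liu (1991). For a continuous, possibly vector-valued target $\tau(\theta)$, let
$$\omega_N(t)=\max\{\|\tau(\theta)-\tau(\theta')\|:\theta,\theta'\in\Theta,\ d_N(P_\theta,P_{\theta'})\le t\},$$
$$\mathcal R_N(\tau)=\inf_{\hat\tau}\sup_{\theta,\rho,z}\big(\mathbb E\|\hat\tau-\tau(\theta)\|^2\big)^{1/2}.$$

The rate is explicit for analytic models, which include exponential families. Suppose that $P_\theta>0$ and a nonconstant $\tau$ are real analytic on a connected open subset of $\mathbb R^p$. For $\mathcal S\subseteq\mathcal F$, write $\kappa_{\mathcal S}(\theta)=(\kappa_F(P_\theta))_{F\in\mathcal S}$.

Call $\theta^\star$ *regular for $\tau$* if, for every $\mathcal S$, the Jacobians of $\kappa_{\mathcal S}$ and $(\kappa_{\mathcal S},\tau)$ attain their maximal ranks at $\theta^\star$. By analyticity, all points outside a closed null set are regular. Say that $\mathcal S$ *determines* $\tau$ if the two maximal ranks are equal, and put
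$$\varepsilon_N(\tau)=\min\Big\{1,\ \min_{\mathcal S\text{ determines }\tau}\ \max_{F\in\mathcal S}r_F\Big\},\qquad\min\emptyset=\infty.$$

**Corollary 2.3.** *Under Assumptions 1 and 2, the following hold for all large $N$.*

*(a) There are constants $c,C>0$ such that, for all $t>0$,*
$$\sup_{\theta,\rho,z}\mathbb P\big(\|\tau(\hat\theta)-\tau(\theta)\|>\omega_N(t)\big)\le\frac C{t^2},\qquad
\inf_{\hat\tau}\sup_{\theta,\rho,z}\mathbb P\Big(\|\hat\tau-\tau(\theta)\|\ge\frac{\omega_N(c)}2\Big)\ge\frac14.$$

*(b) In an analytic model, let $\Theta$ be a sufficiently small fixed closed ball around a regular point. Then $\mathcal R_N(\tau)\asymp\varepsilon_N(\tau)$, and $\tau(\hat\theta)$ attains this rate.*

In the examples, neither localization nor regularity is needed.

**Corollary 2.4.** *Under Assumptions 1 and 2, suppose that $\Theta$ has nonempty interior.*

*(a) In Example 1, $\mathcal R_N(\pi)\asymp\min\{1,\sqrt N\rho_N\}$ if $A=2$. If $A\ge3$, then*
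$$\mathcal R_N(\pi)\asymp\min\big\{1,\max\{N^{-1/2},\,N^{A/2-1}\rho_N^{A(A-1)/4}\}\big\}.$$

*(b) In Example 2 with $A\ge5$,*
$$\mathcal R_N(\theta)\asymp\min\big\{1,\max\{N^{-1/2},\,(N^2\rho_N^{A+1})^{(A-2)/4}\}\big\}.$$

*(c) In Example 3, $\mathcal R_N(m_F)\asymp\min\{1,r_F\}$ for every bridgeless motif $F$ with $v(F)\le A$.*

These rates should be compared with the limits of block recovery.

**Proposition 2.5.** *Under Assumptions 1 and 2, suppose that $N^2\rho_N^A\to\infty$ and that $z$ is uniform. For any rule that selects $O(N)$ pairs of nodes on the basis of $X$, the expected number of selected pairs that share a block is $o(N)$.*

For instance, take Example 2 with $A=5$ and $\rho_N=N^{-\alpha}$. The known-block rate $N^{-1/2}$ is attainable exactly when $\alpha\ge4/9$, and consistency is attainable exactly when $\alpha>1/3$. For $1/3<\alpha<2/5$, both parameters can be estimated at a polynomial rate although no positive fraction of the block structure can be found.

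### 2.3. Normal approximation and efficiency

Consider an analytic model with $\tau(\theta)=\theta$. Suppose that $\theta^\star$ is regular and $\varepsilon_N(\theta)\to0$. Different directions have different rates, so we use coordinates adapted to them, as in Antoine and Renault (2012).

Order $\mathcal F$ by increasing $r_F$, breaking ties by increasing $v(F)$. Keep a motif whenever the gradient of $\kappa_F$ at $\theta^\star$ is linearly independent of those already kept. This gives $F_1,\dots,F_p$. With $F_0=K_2$, put
$$\eta=(N\rho+m,\ \kappa_{F_1},\dots,\kappa_{F_p}),\qquad R=\operatorname{diag}(r_{F_0},\dots,r_{F_p}).$$
Then $\eta$ parametrizes $(\theta,\rho)$ for $\theta$ near $\theta^\star$. Let $\eta^\star$ be its true value.

Let $\mathcal M$ be the set of motifs $F$ with $v(F)\le2A^2$ for which some maximizer $S$ of $w_F$ leaves only components with at most $A$ vertices in $F-S$. Define
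$$Z(\eta)=\Big(\frac{T_F(\rho)-\mathbb E_\eta T_F(\rho)}{\sqrt{V_F}}\Big)_{F\in\mathcal M},\qquad\Sigma(\eta)=\operatorname{Cov}_\eta Z(\eta),\qquad \Xi(\eta)=\partial_h\,\mathbb E_{\eta+Rh}Z(\eta)\big|_{h=0},$$
and $J=\Xi^\top\Sigma^{-1}\Xi$. These matrices are explicit sums over finitely many overlap patterns of motifs.

Starting from $\tilde\eta=(N\hat\rho,\hat\kappa_{F_1},\dots,\hat\kappa_{F_p})$, define the one-step estimator
$$\hat\eta=\tilde\eta+R\,J(\tilde\eta)^{-1}\,\Xi(\tilde\eta)^\top\Sigma(\tilde\eta)^{-1}Z(\tilde\eta).$$
Where this expression is undefined, set $\hat\eta=\tilde\eta$. The construction uses the order of magnitude $\rho_N$ and a fixed neighborhood of $\theta^\star$.

Call $\rho_N$ *noncritical* if $|\log(N^j\rho_N^k)|\to\infty$ for all integers $1\le j\le A-1$ and $1\le k\le\binom A2$. For $\rho_N=N^{-\alpha}$, this excludes finitely many values of $\alpha$.

**Theorem 2.6.** *In this setting and under Assumption 2, the eigenvalues of $J=J(\eta^\star)$ are bounded away from zero and infinity, and the following hold.*

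*(a) At every density,*
$$J(\tilde\eta)^{1/2}R^{-1}(\hat\eta-\eta^\star)\ \xrightarrow{\ d\ }\ \mathcal N(0,I_{p+1}).$$

*(b) If $\rho_N$ is noncritical, then, for uniform $z$ and every bounded sequence $h$,*
$$\log\frac{d\mathbb P_{\eta^\star+Rh}}{d\mathbb P_{\eta^\star}}(X)=h^\top JR^{-1}(\hat\eta-\eta^\star)-\frac12h^\top Jh+o_{\mathbb P}(1).$$

Part (a) gives confidence regions with asymptotically correct coverage. Part (b) is local asymptotic normality, with $\hat\eta$ as the central sequence. Thus $\hat\eta$ attains the bound of Hájek's convolution theorem along every subsequence on which $J$ converges (van der Vaart, 1998, Chapter 8). The likelihood is a sum over all block assignments, yet to first order it contains no more information than finitely many signed counts.

## 3. Conclusions

For blocks of bounded size, the cost of not observing the memberships is described by the numbers $r_F$. Rate-optimal estimation and valid inference do not require block recovery.

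Our results keep the block sizes and the parameter dimension fixed, whereas Stewart (2024) allows both to grow when the blocks are known. We have not tracked the dependence of the constants on $A$, and we assume homogeneous, independent between-block edges. At critical densities, including $\rho\asymp1/N$, we obtain optimal rates and asymptotic normality but do not identify the optimal asymptotic variance.

# Supplement

## S1. Notation and a representation of the model

All bounds are uniform over cell laws with masses bounded below and over $\rho$ satisfying Assumption 2, with $L$ enlarged when necessary. We write $O_2(a)$ for a random variable with $L^2$-norm $O(a)$. We identify graphs with their edge sets when convenient.

**The graph as a union.** Consider adding independent Bernoulli$(\rho)$ edges inside $\Gamma$ to a pair $(\Gamma,w)$. This acts on cell laws by a matrix that is polynomial in $\rho$ and equals the identity at $\rho=0$. For large $N$, the preimage of $P$ is therefore a cell law with masses bounded below, and it is smooth in $(P,\rho)$. Draw $w$ from this preimage, relabel $[D]$ uniformly at random, and call the resulting law $\nu$.

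Up to relabelling,
$$X=W\cup Y,\qquad W=W_1\cup\dots\cup W_K,$$
where the $W_k$ are independent with law $\nu$ on the cells, and $Y$ is an independent Erdős–Rényi graph with edge probability $\rho$ on all pairs.

The support $\mathcal G$ of $\nu$ is closed under relabelling and edge deletion. It contains every connected graph on at most $A$ vertices, and every component of a member has at most $A$ vertices. The masses of $\nu$ on $\mathcal G$ are bounded below.

**Means.** For any graph $G$, put
$$m_G(P,\rho)=D^{-1}\,\mathbb E_P\sum_\phi\prod_{e\in G}\frac{x_{\phi(e)}-\rho}{1-\rho},$$
where $\phi$ ranges over injections of $V(G)$ into a single clique of $\Gamma$. This is linear in $P$, and $m_G(P,0)=m_G(P)$ for connected $G$. Since $\mathbb E[T_G(\rho)\mid W]=\mathrm{inj}(G,W)$, for every motif $F$ and graph $G$ we have
$$\mathbb E\,T_F(\rho)=Nm_F(P,\rho),\qquad \mathbb E\,T_G(\rho)=N^{c(G)}\prod_{H\text{ component of }G}m_H(P,\rho)+O(N^{c(G)-1}).\tag{1}$$
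A change of centering gives
$$T_F(u)=\sum_{B\subseteq E(F)}\delta^{|B|}(1-\delta)^{e(F)-|B|}\,T_{F-B}(\rho),\qquad\delta=\frac{\rho-u}{1-u}.\tag{2}$$

**Bridges.** Note that $\kappa_{K_1}=1$ and $\kappa_{K_2}=0$. For $B\subseteq \mathrm{br}(F)$, the bridges of $F-B$ are $\mathrm{br}(F)\setminus B$. The binomial theorem therefore gives
$$\Psi_F(P,y):=\sum_{B\subseteq\mathrm{br}(F)}y^{|B|}\prod_H\kappa_H(P)=\sum_{B\subseteq\mathrm{br}(F)}(y-m(P))^{|B|}\prod_Hm_H(P),\tag{3}$$
where the products run over the components of $F-B$. In particular, $m_F(P)=\Psi_F(P,m(P))$.

**Comparison of rates.** The following facts come from the definition of $V_F$ and $N\rho_N\ge1$.

- **(R1)** We have $r_F\ge\max\{N^{-1/2},\rho_N^{e(F)/2}\}$. If $F$ has a bridge, then $r_F\ge r_{K_2}=\sqrt{\rho_N}$.
- **(R2)** If $H$ is a piece obtained by deleting the bridges $B$, then $V_F\ge(N\rho_N)^{|B|}V_H\ge V_H$.
- **(R3)** If $F-B$ is connected, then $\rho_N^{|B|}r_{F-B}\le\rho_N^{|B|/2}r_F$, because $V_F\ge\rho_N^{|B|}V_{F-B}$.
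- **(R4)** If $B\notin\mathcal B_F$, then $\rho_N^{|B|}\le r_F$. Indeed, deleting at most $|B|+1\le2|B|$ edges disconnects $F$.

Throughout, $Z_F=(T_F(\rho)-\mathbb ET_F(\rho))/\sqrt{V_F}$.

## S2. Proof of Theorem 2.1

We have
$$(N-1)\frac{\hat\rho-\rho}{1-\rho}=\frac{T_{K_2}(\rho)}N=m(P,\rho)+\sqrt{\rho_N}\,Z_{K_2}\tag{4}$$
on the event $\Omega=\{\sqrt{\rho_N}|Z_{K_2}|\le1\}$, where the truncation of $\hat\rho$ is inactive. All moments of $Z_{K_2}$ are bounded by Lemma S1(b) below. Hence $\mathbb P(\Omega^c)=O(\rho_N^k)$ for every fixed $k$. By (R1), $d_N$ is at most a constant times a fixed power of $1/\rho_N$, so $\Omega^c$ contributes $O(1)$ to the risk.

Now work on $\Omega$. There $|\hat\rho-\rho|\lesssim1/N$, so $\hat r_F\asymp r_F$. Taking $u=\hat\rho$ in (2), and using (1) and Lemma S1(a), we get
$$\frac{T_F(\hat\rho)}N=\sum_{B\subseteq\mathrm{br}(F)}(N\delta)^{|B|}\prod_Hm_H(P,\rho)+O_2(r_F).$$
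The sets $B\not\subseteq\mathrm{br}(F)$ have $c(F-B)\le|B|$, so their means contribute only $O(1/N)$.

If $F$ has a bridge, then $\mathcal B_F=\{\emptyset\}$. By (4), $N\delta=-m(P)+O_2(\sqrt{\rho_N})$. Thus (R1) gives $\hat\kappa_F=\kappa_F(P)+O_2(r_F)$.

If $F$ is bridgeless, then $T_F(\hat\rho)/N=m_F(P,\rho)+O_2(r_F)$. Expanding $x_e=\rho+(x_e-\rho)$ gives
$$m_F(P)=\sum_{B\subseteq E(F)}\rho^{|B|}(1-\rho)^{e(F)-|B|}\,m_{F-B}(P,\rho).$$
By (R4), the terms with $B\notin\mathcal B_F$ are $O(r_F)$. By (R3), each remaining term is estimated by the corresponding term of $\hat\kappa_F$ with error $O_2(r_F)$. So again $\hat\kappa_F=\kappa_F(P)+O_2(r_F)$.

The definition of $\hat\theta$ and the triangle inequality now give, on $\Omega$,
$$d_N(P_{\hat\theta},P_\theta)\lesssim1+\max_{F\in\mathcal F}|\hat\kappa_F-\kappa_F(P_\theta)|/r_F=O_2(1).\qquad\square$$

### S2.1. Auxiliary results for Theorem 2.1

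**Lemma S1.** *Fix finitely many motifs.*

*(a) We have $\operatorname{Var}T_{F-B}(\rho)\lesssim N^{2|B|}V_F$. Consequently, for bounded $s$,*
$$\sup_{N|u-\rho|\le s}\Big|\frac{T_F(u)-\mathbb ET_F(u)}{\sqrt{V_F}}-Z_F\Big|=O_2(s).$$

*(b) Every joint cumulant of order $k\ge2$ of the $Z_F$ is $O(N^{1-k/2})$.*

*(c) Replacing $(P,\rho)$ by $(P',\rho')$ changes $\operatorname{Cov}(Z_F,Z_{F'})$ by $O(\|P-P'\|_1+|\rho'/\rho-1|)$.*

*Proof.* Put $\xi_e=(Y_e-\rho)/(1-\rho)$, so that $(X_e-\rho)/(1-\rho)=W_e+(1-W_e)\xi_e$. Then $T_G(\rho)=\sum_{S\subseteq E(G)}T_{G,S}$, where
$$T_{G,S}=\sum_\phi t_\phi,\qquad t_\phi=\prod_{e\notin S}W_{\phi(e)}\prod_{e\in S}(1-W_{\phi(e)})\,\xi_{\phi(e)}.$$
Only the $O(N^{c(G-S)})$ maps that send each component of $G-S$ into one cell contribute.

(a) Let $G=F-B$, so that $c(G)\le|B|+1$. Changing one $W_k$ changes $T_{G,\emptyset}$ by $O(N^{c(G)-1})$. By the Efron–Stein inequality, its variance is $O(N^{2|B|+1})$.

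For $S\neq\emptyset$, the expectation $\mathbb E\,t_\phi t_{\phi'}$ vanishes unless $\phi(S)=\phi'(S)$, and is then $O(\rho^{|S|})$. Given $\phi$, this leaves $O(1)$ choices for $\phi'$ on each component of $G$ that meets $S$. It leaves $O(N)$ choices on each of the at most $|B|$ other components. Therefore
$$\mathbb E\,T_{G,S}^2\lesssim N^{c(G-S)+|B|}\rho^{|S|}\lesssim N^{2|B|}\,w_F(S\cup B).$$
This proves the variance bound, and (2) gives the supremum bound. For later use, the case $B=\emptyset$ reads
$$\operatorname{Var}T_{F,S}\lesssim w_F(S).\tag{5}$$

(b) Consider $\operatorname{cum}(t_{\phi_1},\dots,t_{\phi_k})$, where $t_{\phi_i}$ is a term of $T_{F_i,S_i}$. Put $E_i=\phi_i(S_i)$ and $U=\bigcup_iE_i$. The cumulant vanishes in two cases:

- some pair in $U$ belongs to only one $E_i$;
- the maps split into two groups that use disjoint sets of cells.

Otherwise it is $O(\rho^{|U|})$.

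In the remaining case, regard $U$ as a multigraph on cells, and let $\mathrm{rk}$ be its graphic rank function. Each $F_i$ is connected, so $U$ connects all the cells used, and there are $1+\mathrm{rk}(U)$ of them. Define the submodular function
$$f(E)=\mathrm{rk}(E)\log N+|E|\log\rho_N,\qquad E\subseteq U.$$
There are finitely many overlap patterns, and each contributes $O(Ne^{f(U)})$ to the cumulant of the counts.

Let $U_0$ minimize $f$, and put $g(E)=f(E\cup U_0)-f(U_0)$. Then $g$ is submodular and nonnegative, and $g(U)\ge f(U)$.

Let $S_i'=\{e\in S_i:\phi_i(e)\notin U_0\}$. Each component of $F_i-S_i'$ is sent to cells that are connected by $U_0$. Hence
$$\mathrm{rk}(E_i\cup U_0)-\mathrm{rk}(U_0)\le c(F_i-S_i')-1,$$
which gives $g(E_i)\le\log(V_{F_i}/N)$.

For $j\ge1$, let $U_j$ be the set of pairs lying in at least $j$ of the $E_i$. Then $U_1=U_2=U$. Repeatedly replacing two sets by their union and intersection yields
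$$\sum_ig(E_i)\ge\sum_{j=1}^kg(U_j)\ge2g(U)\ge2f(U).$$
Thus each pattern contributes $O\big(N\prod_i(V_{F_i}/N)^{1/2}\big)$, which proves (b).

(c) For $k=2$, each pattern contributes a combinatorial count, times $\rho^{|U|}$, times a function of $(P,\rho)$ with bounded derivatives. The product of the first two factors is $O(\sqrt{V_FV_{F'}})$ by the proof of (b). $\square$

## S3. Proof of Theorem 2.2

Consider a smooth path $(P_t,\rho_t)$, with dots denoting derivatives in $t$. Let $\dot\ell$ be the score of $\mathbb P_{P_t,\rho_t}$, and put
$$n=\|\dot P\|_1+N|\dot\rho|,\qquad Q=\frac{|\dot m+N\dot\rho|}{\sqrt{\rho_N}}+\max_{F\in\mathcal F}\frac{|\dot\kappa_F|}{r_F}.\tag{6}$$
Lemma S3 below shows that $\|\dot\ell\|_2\lesssim Q+n$. Total variation is at most $\int\|\dot\ell\|_2\,dt$. It therefore suffices to construct a path on $[0,1]$ with $Q+n\lesssim d$, where $d=d_N(P,P')$.

The functionals $m_H$, for motifs with $v(H)\le A$, are affinely independent. To see this, evaluate them at the empty graph and at the graphs $H$ themselves, which gives a triangular matrix. Complete them to affine coordinates on cell laws, and replace $m_H$ by $\kappa_H$ whenever $v(H)\ge3$. By (3), this change of coordinates is polynomial and has a polynomial inverse.

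Join $P$ to $P'$ by a straight line in the new coordinates, and set $\rho_t=\rho-\{m(P_t)-m(P)\}/N$. Then $n\lesssim d$. For small $d$, the path therefore consists of cell laws with masses at least $\epsilon/2$, and $\rho_t\asymp\rho_N$. By construction, $\dot m+N\dot\rho=0$, and $|\dot\kappa_F|\le d\,r_F$ when $v(F)\le A$.

Now let $F\in\mathcal F$ have $v(F)>A$. Since $m_H\equiv0$ for $v(H)>A$, the function $\kappa_F$ is a polynomial in $m$ and in the $\kappa_H$ of pieces with at most $A$ vertices. By (R2), it suffices to show that $\Delta=m(P')-m(P)$ satisfies $|\Delta|\lesssim d\,r_F$.

Choose a minimal piece $H$ of $F$ with more than $A$ vertices. It has a bridge, and by minimality both sides of that bridge have at most $A$ vertices. Since $m_H\equiv0$, equation (3) gives
$$\Psi_H(P',m(P'))=0,\qquad\Psi_H(P,m(P'))=\Delta\sum_{e\in\mathrm{br}(H)}m_{H_e'}(P)\,m_{H_e''}(P)+O(\Delta^2),$$
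where $H_e',H_e''$ are the components of $H-e$. The sum is bounded below by a positive constant. By the first expression in (3) and (R2), the two values of $\Psi_H$ differ by $O(d\,r_F)$. Since $|\Delta|\lesssim d$ is small, $|\Delta|\lesssim d\,r_F$ follows. $\square$

### S3.1. Auxiliary results for Theorem 2.2

Let $\mathcal H$ be the space of relabelling-invariant functions of $X$, viewed as a subspace of $L^2(W,Y)$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. The score is the element of $\mathcal H$ satisfying $\langle\dot\ell,f\rangle=\frac d{dt}\mathbb E_tf$ for all $f\in\mathcal H$. Permuting the cells, or the nodes within cells, preserves the law of $(W,Y)$ and leaves projections onto $\mathcal H$ unchanged.

Fix $M=2AD$, and let $X^\circ=Y\cup W_{M+1}\cup\dots\cup W_K$. For an edge set $G$ on the nodes of the first $M$ cells, define $\lambda_G\in\mathcal H$ by
$$\langle\lambda_G,f\rangle=\sum_{G'\subseteq G}(-1)^{|G\setminus G'|}\,\mathbb Ef(X^\circ\cup G'),\qquad f\in\mathcal H.$$
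These nodes are exchangeable in $X^\circ$, so **$\lambda_G$ depends only on the isomorphism type of $G$**, with isolated vertices ignored. This is the key to the proof: we may distribute $G$ among the cells in whichever way gives the best bound.

Write $\chi_S=\prod_{e\in S}(Y_e-\rho)/\rho$.

**Lemma S2.** *Let $S$ be a set of pairs, each joining two different cells among the first $M$.*

*(a) For functions $g_1,\dots,g_M$ on $\mathcal G$,*
$$\Pi\Big[\chi_S\prod_{k\le M}g_k(W_k)\Big]=\sum_{G_1,\dots,G_M\in\mathcal G}\ \prod_{k\le M}\mathbb E\big[g_k(W_k)\mathbf 1(W_k\supseteq G_k)\big]\ \lambda_{S\cup G_1\cup\dots\cup G_M},$$
*where $G_k$ is placed in cell $k$.*

*(b) If $G=S\cup G_1\cup\dots\cup G_M$ touches $b$ cells, then $\|\lambda_G\|_2^2\lesssim N^{-b}\rho^{-|S|}$.*

*(c) Let $G$ have at most $M$ vertices, none of them isolated. If all components of $G-S'$ have at most $A$ vertices, then $\|\lambda_G\|_2^2\lesssim N^{-c(G-S')}\rho^{-|S'|}$.*

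*(d) For $F\in\mathcal M$, put $\Lambda_F=\sqrt{V_F}\,\lambda_F/|\mathrm{Aut}(F)|$. Then $\|\Lambda_F\|_2\lesssim1$ and $\langle\Lambda_F,Z_{F'}\rangle=\mathbf 1(F=F')$ for $F,F'\in\mathcal M$. The eigenvalues of $\Sigma$ are bounded away from zero and infinity.*

*Proof.* (a) For one pair $e$ and any function $f$,
$$\mathbb E[f(Y)\chi_e]=\mathbb E[f(Y\cup e)-f(Y)].\tag{7}$$
Iterating (7) and applying Möbius inversion gives, for fixed $w=w_1\cup\dots\cup w_M$ and $f\in\mathcal H$,
$$\mathbb E[f(X^\circ\cup w)\chi_S]=\sum_{G\subseteq w}\langle\lambda_{S\cup G},f\rangle.$$
Multiply by $\prod_kg_k(w_k)\nu(w_k)$ and sum over $w$.

(b) Define the bounded functions
$$g^{G}(w)=(-1)^{|G\setminus w|}\,\mathbf 1(w\subseteq G)/\nu(w),\qquad G\in\mathcal G.$$
They satisfy $\mathbb E[g^G(W_1)\mathbf 1(W_1\supseteq G')]=\mathbf 1(G=G')$. In particular, $g^G$ is centered when $G\ne\emptyset$. By (a), $\lambda_G=\Pi\zeta$ with $\zeta=\chi_S\prod_kg^{G_k}(W_k)$.

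For an injection $\sigma:[M]\to[K]$, let $\zeta_\sigma$ be $\zeta$ moved to the cells $\sigma(1),\dots,\sigma(M)$. Every $\zeta_\sigma$ has projection $\lambda_G$. Hence $\|\lambda_G\|_2^2$ is at most the average of $\mathbb E\,\zeta_\sigma\zeta_{\sigma'}$ over independent uniform $\sigma,\sigma'$.

If $\sigma$ sends a touched cell outside the range of $\sigma'$, the product contains a centered factor independent of the other factors, so its mean is zero. The complementary event has probability $O(N^{-b})$. On it, the mean is $O(\rho^{-|S|})$ by the Cauchy–Schwarz inequality.

(c) Put each component of $G-S'$ in its own cell. The graph induced on each cell lies in $\mathcal G$, and at most $|S'|$ edges join different cells. Apply (b).

(d) The norm bound follows from (c). Since $F'$ is connected, the mean of $T_{F'}(\rho)$ evaluated at $X^\circ\cup G$ is $\mathrm{inj}(F',G)$ plus a constant. The alternating sum $\langle\lambda_F,T_{F'}(\rho)\rangle$ therefore counts embeddings of $F'$ that use every edge of $F$. Together with $\langle\lambda_F,1\rangle=0$, this proves the biorthogonality.

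For any vector $a$,
$$\|a\|^2=\Big\langle\sum_Fa_F\Lambda_F,\sum_Fa_FZ_F\Big\rangle\lesssim\|a\|\,(a^\top\Sigma a)^{1/2}.$$
This bounds the eigenvalues of $\Sigma$ from below, and Lemma S1 bounds them from above. $\square$

Put $\mathcal F_0=\mathcal F\cup\{K_2\}$. Adding a bridge to $S$ multiplies $w_F(S)$ by $N\rho_N\ge1$, so $\mathcal F_0\subseteq\mathcal M$.

**Lemma S3.** *With $n,Q$ as in (6) and $b_F=\langle\dot\ell,Z_F\rangle$,*
$$\dot\ell=\sum_{F\in\mathcal F_0}b_F\Lambda_F+O_2(n).\tag{8}$$
*For $F\in\mathcal M\setminus\mathcal F_0$, we have $b_F=O(n)$. For $F\in\mathcal F_0$,*
$$b_F=\dot\Psi_F/r_F+O(\sqrt{\rho_N}\,Q+n),\tag{9}$$
*where $\dot\Psi_F$ is the derivative of $\Psi_F$ at $(P,m(P))$ in the direction $(\dot P,\dot m+N\dot\rho)$. In particular, $\|\dot\ell\|_2\lesssim Q+n$.*

*Proof.* Projecting the score of $(W,Y)$ onto $\mathcal H$ gives
$$\dot\ell=K\,\Pi\Big[\frac{\dot\nu}{\nu}(W_1)\Big]+\frac{\dot\rho}{1-\rho}\sum_e\Pi\chi_e.$$

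The function $\dot\nu/\nu$ is centered and is $O(n)$. By Lemma S2(a), the first term is a combination of $\lambda_G$ with $G\neq\emptyset$ and coefficients $O(Nn)$. If $G$ is disconnected, it touches at least two cells, after moving one component if necessary. Lemma S2(b) then gives $\|\lambda_G\|_2\lesssim1/N$. If $G$ is connected, it belongs to $\mathcal F_0$.

In the second term, the $O(N)$ pairs inside cells contribute $O_2(|\dot\rho|\sqrt{N/\rho})=O_2(n)$, by orthogonality. The $O(N^2)$ other pairs all have the same projection. By Lemma S2(a), they give a combination of $\lambda_G$ with coefficients $O(Nn)$, where $G$ has exactly one edge between cells.

If such a $G$ is disconnected, it touches at least three cells, after moving one component if necessary. Then $\|\lambda_G\|_2\lesssim(N^3\rho)^{-1/2}\lesssim1/N$. If $G$ is connected, it belongs to $\mathcal F_0$.

Thus $\dot\ell$ is within $O_2(n)$ of a combination of the $\Lambda_F$, $F\in\mathcal F_0$. Pairing with the $Z_F$ proves (8) and the bound for $F\notin\mathcal F_0$.

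To compute $b_F$, differentiate $\mathbb E_tT_F(u)$ with $u$ held at the current value of $\rho$. By (1) and (2),
$$r_Fb_F=m_F(\dot P,\rho)+\frac{N\dot\rho}{1-\rho}\sum_{e\in\mathrm{br}(F)}m_{F_e'}(P,\rho)\,m_{F_e''}(P,\rho)+O(n/N),$$
where $F_e',F_e''$ are the components of $F-e$. We now set $\rho=0$ in the coefficients.

If $F$ has a bridge, this costs $O(\rho n)=O(r_Fn)$. If $F$ is bridgeless, then by (R4),
$$m_F(\dot P,\rho)=(1-\rho)^{-e(F)}\sum_{B\in\mathcal B_F}(-\rho)^{|B|}\,\dot\kappa_{F-B}+O(r_Fn),$$
and (R3) shows that the cost is $O\big(r_F(\sqrt{\rho_N}Q+n)\big)$.

What remains is $\dot m_F+N\dot\rho\sum_em_{F_e'}m_{F_e''}$, which equals $\dot\Psi_F$ by the second expression in (3). This proves (9). Finally, the first expression in (3), together with (R1) and (R2), gives $|\dot\Psi_F|\lesssim r_FQ$. $\square$

## S4. Proofs of Corollaries 2.3 and 2.4

**Proof of Corollary 2.3.** (a) The upper bound follows from Theorem 2.1 and Markov's inequality. For the lower bound, apply Theorem 2.2 with $\rho=\rho_N$ to a pair attaining $\omega_N(c)$. For small $c$, the density $\rho'$ satisfies Assumption 2 and the total variation distance is at most $1/2$. Le Cam's two-point inequality gives the claim.

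(b) If $\mathcal S$ determines $\tau$, the constant rank theorem shows that $\tau$ is a smooth function of $\kappa_{\mathcal S}$ near $\theta^\star$. Hence
$$\|\tau(\theta)-\tau(\theta')\|\lesssim\max_{F\in\mathcal S}r_F\cdot d_N(P_\theta,P_{\theta'}).$$
Theorem 2.1 and the boundedness of $\tau$ give the upper bound.

The set $\mathcal S=\{F:r_F<\varepsilon_N(\tau)\}$ does not determine $\tau$. By the constant rank theorem, there is a smooth curve $\theta_t$ through $\theta^\star$ along which $\kappa_{\mathcal S}$ is constant and $\tau$ has nonzero derivative. On this curve, $d_N(P_{\theta^\star},P_{\theta_t})\lesssim t/\varepsilon_N(\tau)$. Taking $t$ to be a small multiple of $\varepsilon_N(\tau)$ gives $\omega_N(c)\gtrsim\varepsilon_N(\tau)$. There are finitely many sets $\mathcal S$, so the constants do not depend on $N$. $\square$

**Proof of Corollary 2.4.** As in the preceding proof, we need two facts in each case:

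- the target is a Lipschitz function of parameters $\kappa_F$ with $r_F$ at most the stated rate, whenever that rate is below one;
- the target varies along a curve on which every $\kappa_F$ with $r_F$ below the stated rate is constant.

Write $\rho_N=N^{-\alpha}$, $V_F=N^{\gamma(F)}$ and $E=\binom A2$. Then $\gamma(F)$ is the maximum, over partitions of $V(F)$, of the number of parts minus $\alpha$ times the number of edges between parts.

(a) For $A=2$, the family $\mathcal F$ consists of trees. The smallest rate is $\sqrt N\rho_N$. It is attained by the two-edge path, for which $\kappa_F=-\pi^2$.

For $A\ge3$, we have $\kappa_{K_A}=(A-1)!\,\pi^E$. A partition of $K_A$ into $j$ parts cuts at least $(j-1)(2A-j)/2\ge(j-1)A/2$ edges. Hence $\gamma(K_A)=\max\{1,A-\alpha E\}$. It remains to prove
$$\gamma(F)\ge\min\{2,\gamma(K_A)\},\qquad F\in\mathcal F.\tag{10}$$
If $v=v(F)\le A$, concavity in $v$ gives
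$$\gamma(F)\ge v-\alpha\tbinom v2\ge\min\{3-3\alpha,\,A-\alpha E\}.$$
Moreover, $3-3\alpha<2$ implies $A-\alpha E\le3-3\alpha$. Together with $\gamma(F)\ge1$, this proves (10) for $v\le A$.

If $v>A$, then $F$ has a proper piece $H$ with $3\le v(H)\le A$. We may take a bridgeless piece, or a two-edge path if $F$ is a tree. By (R2),
$$\gamma(F)\ge\gamma(H)+1-\alpha,\tag{11}$$
which completes the proof of (10).

(b) Let $K_A^-$ be $K_A$ with one edge removed. In both graphs every edge lies in a triangle, and
$$\kappa_{K_A}=(A-1)!\,P_\theta(K_A),\qquad\kappa_{K_A^-}=(A-1)!\,\{P_\theta(K_A)+P_\theta(K_A^-)\}.$$
These two quantities therefore determine $\theta_1+\theta_2$ and $\psi(\theta)$ smoothly. With $\theta_1+\theta_2$ fixed, the derivative of $\psi$ in $\theta_1$ is $\mathbb E_\theta(s_1-s_2)>0$. So $\theta\mapsto(\kappa_{K_A},\kappa_{K_A^-})$ is an injective local diffeomorphism, and it is bi-Lipschitz on $\Theta$.

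A partition of $K_A^-$ into $j\ge2$ parts cuts at least
$$\frac{(j-1)(2A-j)}2-1\ \ge\ (j-1)\,\frac{E-1}{A-1}$$
edges. To verify the inequality, divide by $j-1$, use concavity in $j$, and check $j=2$ and $j=A$. Hence $\gamma(K_A^-)=\max\{1,g\}\ge\gamma(K_A)$, where $g=A-\alpha(E-1)$. The stated rate is $\min\{1,r_{K_A^-}\}$, so the upper bound follows.

For the lower bound, move along a level curve of $\kappa_{K_A}$. We need $\gamma(F)\ge\min\{2,g\}$ for all $F\in\mathcal F\setminus\{K_A\}$. We may assume $g>1$, which forces $\alpha<1/2$. There are three cases.

- If $v(F)=A$, then $e(F)\le E-1$, so $\gamma(F)\ge g$.
- If $3\le v=v(F)\le A-1$, put $\alpha_0=2/(A+1)$. At $\alpha=\alpha_0$ we have $g=2$ and $v-\alpha_0\binom v2\ge2$, as follows by concavity from the cases $v=3$ and $v=A-1$. For $\alpha\le\alpha_0$, this gives $\gamma(F)\ge2$. For $\alpha\ge\alpha_0$, it gives $\gamma(F)\ge g$, because $\binom v2\le E-1$.
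- If $v(F)>A$, then (10) and (11) give $\gamma(F)\ge\min\{2,g-\alpha\}+1-\alpha\ge\min\{2,g\}$.

(c) Since $m_F=\kappa_F$, the upper bound is immediate. For the lower bound, vary $m_F$ alone in the affine coordinates $(m_H)$ of Section S3. This changes $\kappa_{F'}$ only if $F$ is a piece of $F'$, in which case $r_{F'}\ge r_F$. $\square$

## S5. Proof of Proposition 2.5

Let $f_{ij}(W\cup Y)\in[0,1]$ be the probability that the rule selects $\{i,j\}$, averaged over the uniform relabelling and any randomness of the rule. These functions are equivariant under relabelling, and their sum is $O(N)$. Fix $i,j$ in the first cell, and write $f=f_{ij}$. It suffices to show that $\mathbb Ef\to0$.

Condition on $W_2,\dots,W_K$, write $\mathbb E'$ for the expectation over $Y$, and put $X'=Y\cup W_2\cup\dots\cup W_K$. Let $I$ be the set of nodes isolated in $W_2\cup\dots\cup W_K$. It contains the first cell, and $|I|\gtrsim N$ with probability tending to one.

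On this event, exchangeability of the nodes of $I$ gives
$$\mathbb E'f(X')^2\le\mathbb E'f(X')\lesssim1/N.$$
By (7), $\mathbb E'f(X'\cup w)=\sum_{G\subseteq w}\mathbb E'[f(X')\chi_G]$ for $w\in\mathcal G$.

Let $G\neq\emptyset$ have $v$ nonisolated vertices. It has $\gtrsim N^{v-2}$ distinct images under permutations of $I$ that fix $i$ and $j$. These images have equal coefficients, and their characters $\chi$ are orthogonal. Bessel's inequality gives
$$\big(\mathbb E'[f(X')\chi_G]\big)^2\lesssim\frac1{N^{v-1}\rho^{|G|}}\le(N\rho^{A/2})^{-(v-1)}\to0.$$
Here $|G|\le(v-1)A/2$ because the components of $G$ have at most $A$ vertices. $\square$

## S6. Proof of Theorem 2.6

Index all quantities by $h=R^{-1}(\eta-\eta^\star)$. Statements below are uniform over bounded $h$. Since $R\to0$, we have $\theta_h\to\theta^\star$ and $N(\rho_h-\rho_0)\to0$.

**The matrices.** Write $\eta=(\eta_0,\dots,\eta_p)$. By the constant rank theorem, each $\kappa_F$, $F\in\mathcal F$, is locally a smooth function of those $\eta_i$, $i\ge1$, for which $F_i$ is not later than $F$ in the ordering. Thus every bounded direction in $h$ has $Q=O(1)$ and $n=o(1)$ in (6). Its score is bounded in $L^2$ by Lemma S3.

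Regard $\Psi_F$ as a function of $(y,\eta_1,\dots,\eta_p)$, and write $\partial_0=\partial_y$. By Lemma S3,
$$\Xi_{F,i}(h)=\frac{r_{F_i}}{r_F}\,\partial_i\Psi_F+o(1),\qquad F\in\mathcal F_0,$$
with the derivative evaluated at $\theta_h$ and $y=m(P_{\theta_h})$. The other rows are $o(1)$. By (R1) and (R2), $\partial_i\Psi_F$ vanishes identically unless $r_{F_i}\le r_F$. Hence $\Xi=\Xi(0)$ is bounded and $\Xi(h)=\Xi+o(1)$.

We have $\Psi_{F_0}=y$. For $j\ge1$, $\Psi_{F_j}$ equals $\eta_j$ plus a function of $y$ and earlier coordinates, since its proper pieces in $\mathcal F$ precede it in the ordering. The rows $F_0,\dots,F_p$ of $\Xi$ therefore form a unitriangular matrix up to $o(1)$. With Lemma S2(d), this proves the eigenvalue bounds for $J$. Also, $\Sigma(h)=\Sigma+o(1)$ by Lemma S1(c).

**The drift.** By Lemma S1(a),
$$Z(h)-\mathbb E_{h'}Z(h)=Z(h')+o(1)\quad\text{in }L^2(\mathbb P_{h'}),\tag{12}$$
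and the bound holds for the supremum over bounded $h$. Pairing (12) with the scores at $h'$ gives $\partial_{h'}\mathbb E_{h'}Z(h)=\Xi+o(1)$. Since $\mathbb E_hZ(h)=0$, it follows that
$$\mathbb E_{h'}Z(h)=\Xi\cdot(h'-h)+o(1).\tag{13}$$

**Part (a).** By (12) and (13), $Z(h)=Z(0)-\Xi h+o_{\mathbb P}(1)$ under $\mathbb P_0$, uniformly over bounded $h$. By Section S2, $\tilde h=R^{-1}(\tilde\eta-\eta^\star)=O_{\mathbb P}(1)$. Therefore
$$R^{-1}(\hat\eta-\eta^\star)=\tilde h+J^{-1}\Xi^\top\Sigma^{-1}\big(Z(0)-\Xi\tilde h\big)+o_{\mathbb P}(1)=J^{-1}\Delta_N+o_{\mathbb P}(1),\tag{14}$$
where $\Delta_N=\Xi^\top\Sigma^{-1}Z(0)$. The vector $J^{-1/2}\Delta_N$ is centered and has identity covariance. Its higher cumulants tend to zero by Lemma S1(b). The method of moments and $J(\tilde\eta)=J+o_{\mathbb P}(1)$ prove (a).

**Part (b).** Let $p_t$ be the mass function of $\mathbb P_{th}$, $t\in[0,1]$, and let $\dot\ell_t$ be its score. By (8) and Lemma S4 below, $\dot\ell_t$ is within $o(1)$ of its projection onto the span of the coordinates of $Z(th)$. That projection is $h^\top\Xi(th)^\top\Sigma(th)^{-1}Z(th)$. By (12) and (13),
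$$\dot\ell_t=U-t\sigma^2+e_t,\qquad U=h^\top\Delta_N,\quad\sigma^2=h^\top Jh,\quad\sup_t\mathbb E_{th}\,e_t^2\to0.$$
It follows that
$$\frac d{dt}\Big[p_t\,e^{-tU+t^2\sigma^2/2}\Big]=p_t\,e_t\,e^{-tU+t^2\sigma^2/2}.$$
Integrate over $t$ and sum absolute values over the graphs with $|U|\le a$. For every fixed $a$, this gives
$$\mathbb E_0\Big[\mathbf 1(|U|\le a)\,\Big|\frac{p_1}{p_0}\,e^{-U+\sigma^2/2}-1\Big|\Big]\to0.$$
Since $U$ is tight under $\mathbb P_0$, we obtain $\log(p_1/p_0)=U-\sigma^2/2+o_{\mathbb P}(1)$. Together with (14), this proves (b). $\square$

### S6.1. Auxiliary results for Theorem 2.6

**Lemma S4.** *If $\rho_N$ is noncritical and $F\in\mathcal F_0$, then the $L^2$-distance from $\Lambda_F$ to the span of $\{Z_{F'}:F'\in\mathcal M\}$ tends to zero.*

*Proof.* It suffices to argue along subsequences on which every $N^j\rho_N^k$ in the definition of noncriticality tends to $0$ or $\infty$, and a fixed set $S$ maximizes $w_F$.

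Call a connected graph $G$ with at most $A$ vertices *strong* if $w_G(S')/N\to0$ for every nonempty $S'\subseteq E(G)$. A single vertex is strong. By noncriticality, a graph that is not strong has $w_G(S')/N\to\infty$ for some $S'$.

We first note that
$$w_F(S')=o(V_F)\quad\text{for every }S'\subsetneq S.\tag{15}$$
Indeed, $w_F/N$ factorizes over the bridges and bridgeless pieces of $F$, all of which have at most $A$ vertices. The set $S$ maximizes each factor. In a factor where $S'$ and $S$ differ, the ratio is $N^{-j}\rho_N^{-k}\le1$ with $0\le j\le A-1$ and $1\le k\le\binom A2$. This forces $j\ge1$, and noncriticality makes the ratio tend to zero.

**Step 1: Reduction to strong graphs.** Place the components $H_1,\dots,H_s$ of $F-S$ in cells $1,\dots,s$. By optimality, every edge of $S$ joins different cells. Let $O_k$ be the set of endpoints of $S$ in cell $k$.

For $k\le s$, call $G\in\mathcal G$ *good in cell $k$* if the graph with edge set $G$, on the endpoints of $G$ together with $O_k$, is connected and strong. If $s=1$, also call the empty edge set good. For $k>s$, only the empty edge set is good.

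Let $g_k=g^{H_k}$ for $k\le s$ and $g_k=g^\emptyset$ for $k>s$, so that $\lambda_F=\Pi[\chi_S\prod_kg_k(W_k)]$. Let $\bar g_k$ be the projection of $g_k$ in $L^2(\nu)$ onto the span of the indicators $\mathbf 1(\cdot\supseteq G)$ with $G$ good. Then $\bar g_k=1$ for $k>s$. The coefficients of every $\bar g_k$ are bounded, because the masses of $\nu$ are bounded below.

Expand both $\Pi[\chi_S\prod g_k]$ and $\Pi[\chi_S\prod\bar g_k]$ by Lemma S2(a). The terms in which every $G_k$ is good have identical coefficients. If $s=1$, the terms with $G_1=\emptyset$ vanish in both expansions. Every other term has norm $o(V_F^{-1/2})$, for one of two reasons.

- If $G_k\ne\emptyset$ for some $k>s$, the graph touches at least $s+1$ cells. Lemma S2(b) bounds its squared norm by $O(1/(NV_F))$.
- Otherwise, the graph has at most $sD\le M$ vertices, and its part in some cell $k\le s$ is disconnected or not strong. Delete $S$ and, in the latter case, a suitable further set of edges in that cell. The resulting weight exceeds $V_F=N^s\rho_N^{|S|}$ by a factor tending to infinity, and Lemma S2(c) applies.

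Hence, in $L^2$,
$$\lambda_F=\Pi\Big[\chi_S\prod_{k\le s}\bar g_k(W_k)\Big]+o(V_F^{-1/2}).$$
The variable being projected is centered. It is therefore a linear combination, with bounded coefficients, of variables $\zeta-\mathbb E\zeta$, where
$$\zeta=\chi_S\prod_{k\le s}\mathbf 1(W_k\supseteq G_k),\qquad G_1,\dots,G_s\text{ good}.$$
Constant $\zeta$ can be discarded.

**Step 2: Identification with signed counts.** Fix such a $\zeta$, and let $F'=S\cup G_1\cup\dots\cup G_s$. This is a motif with at most $sA\le2A^2$ vertices, and $w_{F'}(S)=V_F$.

For $S'\subsetneq S$, we have $w_{F'}(S')=w_F(S')=o(V_F)$ by (15). For $S'\supsetneq S$, we have $w_{F'}(S')=o(V_F)$ because the parts are strong. The function $S'\mapsto c(F'-S')$ is supermodular, so
$$w_{F'}(S)\,w_{F'}(S')\le w_{F'}(S\cap S')\,w_{F'}(S\cup S').$$
Thus $w_{F'}(S')=o(V_F)$ for every $S'\ne S$. In particular, $V_{F'}=V_F$ and $F'\in\mathcal M$ for large $N$.

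By (5), every $T_{F',S'}$ with $S'\neq S$ has variance $o(V_F)$. In $T_{F',S}$, the maps that put two components of $F'-S$ in one cell contribute variance $O(V_F/N)$, by the count in Lemma S1(a).

The number of remaining maps is of order $N^s$. Each of their terms is $(\rho/(1-\rho))^{|S|}$ times an image of $\zeta$ under a permutation preserving the cell structure, so they all have the same projection. Since $Z_{F'}\in\mathcal H$, projecting gives
$$\sqrt{V_F}\,Z_{F'}=a_N\,\Pi(\zeta-\mathbb E\zeta)+o(\sqrt{V_F}),\qquad a_N\asymp N^s\rho^{|S|}\asymp V_F.$$
Hence $\sqrt{V_F}\,\Pi(\zeta-\mathbb E\zeta)$ is within $o(1)$ of a bounded multiple of $Z_{F'}$. Together with Step 1, this proves the lemma. $\square$
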